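\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{Existence and Inviscid Limit for Steady Plane Flows\\ at High Reynolds Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a steady viscous flow in the plane attains a prescribed velocity at infinity is a question that goes back to Leray. For a stream passing through a localized force, it has been answered only under smallness conditions which degenerate as the viscosity vanishes. We prove that, for a fixed force or a fixed permeable body, solutions exist for all small viscosities unless the corresponding branch of Euler flows reverses or blows up. This covers a ball of data that is independent of the viscosity, as well as slender data of large amplitude. The proof rests on the quotient $q=v/u$ of Guo and Iyer, which we estimate for the full nonlinear system with exponents on both sides of $2$. In the inviscid limit, the solutions are described uniformly in the plane by an Euler flow followed by a Prandtl wake.
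\end{abstract}

\section{Introduction}

\subsection{Steady Navier--Stokes Equations in the Plane}

A stream of viscous fluid which passes through a localized force is governed by
\begin{equation}\label{NS}
\uu\cdot\nabla\uu+\nabla p-\nu\Delta\uu=\ff-\sigma\uu,\qquad \dv\uu=0\qquad\text{on }\R^2 ,
\end{equation}
where $\uu=(u,v)$ is a function of $z=(x,y)$. The field $\ff$ is a prescribed force, and $\sigma\ge0$ is the resistance of a permeable body, as in Brinkman's model. Either may be zero. Both are smooth and compactly supported. After a choice of units, the supports lie in the square $Q_1=(-1,1)^2$ and the condition at infinity reads
\begin{equation}\label{infty}
\uu(z)\to e_1=(1,0)\qquad\text{as }|z|\to\infty .
\end{equation}
Thus $1/\nu$ is the Reynolds number. We measure the data by $A:=\|\ff\|_{C^1}+\|\sigma\|_{C^1}$.

The difficulty lies in \eqref{infty}. Leray \cite{Leray} solved steady problems on growing domains and passed to the limit with a bound on the Dirichlet integral. In two dimensions this bound does not control the function, and the limit may forget its boundary value. For a rigid obstacle the resulting problem is on Yudovich's list \cite{Y}, and it has been solved at small Reynolds number \cite{FS,KR}. Solutions with finite Dirichlet integral always have some limit at infinity \cite{GW,Amick,KPR}, but these results do not identify it. For \eqref{NS}, the closest earlier result is the following \cite{GKR}.

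\begin{theorem}[Guillod--Korobkov--Ren]\label{thm.GKR}
Let $\sigma=0$, let the viscosity be $1$, and prescribe the velocity $\lambda e_1$ at infinity. For every compactly supported force in $H^{-1}$, Leray's method gives a solution with finite Dirichlet integral. It tends to $\lambda e_1$ if $\lambda$ is large enough in terms of the norm and the support of the force, or if $\lambda$ and the total force both vanish.
\end{theorem}

The removal of these restrictions is named in \cite{GKR} as the key open problem for \eqref{NS}. The proof of Theorem \ref{thm.GKR} bounds the difference between the means of $\uu$ on two circles by $\|\nabla\uu\|_{L^2}$; see \cite{KR2,KZ} for sharper forms of this estimate. In the units of \eqref{infty}, such a bound identifies the limit only if $\|\nabla\uu\|_{L^2}$ is small. A fixed force, however, leaves a wake of length $1/\nu$, and the Dirichlet integral is then of size $1/\nu$ (see \eqref{diss} below). The method is therefore confined to forces that shrink with $\nu$.

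Our first result is uniform in the viscosity.

\begin{theorem}\label{thm.small}
There are universal constants $\eps_0,C>0$ with the following property. If $A\le\eps_0$, then for every $0<\nu\le1$ the problem \eqref{NS}--\eqref{infty} has a smooth solution $\uu^\nu$, and
\[
\|\uu^\nu-e_1\|_{L^\infty}+\|\curl\uu^\nu\|_{L^\infty}+\sqrt\nu\,\|\nabla\uu^\nu\|_{L^2}\le CA .
\]
\end{theorem}

In the units of Theorem \ref{thm.GKR}, this gives existence for $\lambda\ge1$ and all forces supported in $Q_1$ with $C^1$ norm at most $\eps_0\lambda^2$. This is the scale at which the force changes the velocity by a fixed fraction of $\lambda$.

For large data we show that any obstruction is already present in the Euler equations. Set
\[
\mu(\uu):=\min\{\inf u,\ 1/\sup|\uu|\}.
\]
Then $\mu(\uu)>0$ means that the flow is bounded and stays away from reversal.

\begin{definition}[Euler Branch]\label{def.Euler}
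Let $0\le s\le1$. An \emph{Euler flow of amplitude $s$} is a smooth solution of
\begin{equation}\label{Euler}
\uu\cdot\nabla\uu+\nabla p=s(\ff-\sigma\uu),\qquad\dv\uu=0\qquad\text{on }\R^2
\end{equation}
such that $\mu(\uu)>0$, $p$ and $v$ tend to $0$ at infinity, and $p+\frac12|\uu|^2=\frac12$ for $x\le-1$. For $0<\delta<1$, consider the set of such pairs $(s,\uu)$ with $\mu(\uu)\ge\delta$, under locally uniform convergence. We denote by $\mathcal C_\delta$ the connected component of $(0,e_1)$ in this set.
\end{definition}

\begin{theorem}\label{thm.large}
Let $\ff,\sigma$ be of any size. Assume that, for some $0<\delta<1$,
\begin{equation}\label{U}
\mu(\uu)>\delta\qquad\text{for all }(s,\uu)\in\mathcal C_\delta .
\end{equation}
Then there are $\nu_0,C>0$ such that, for $0<\nu\le\nu_0$, the problem \eqref{NS}--\eqref{infty} has a smooth solution $\uu^\nu$ with
\[
\mu(\uu^\nu)\ge\delta,\qquad \|\curl\uu^\nu\|_{L^\infty}+\sqrt\nu\,\|\nabla\uu^\nu\|_{L^2}\le C .
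\]
Every sequence $\nu_n\to0$ has a subsequence along which $\uu^{\nu_n}$ converges locally uniformly to a flow $\uu^E$ with $(1,\uu^E)\in\mathcal C_\delta$.
\end{theorem}

Condition \eqref{U} fails for all $\delta$ only if the Euler branch issuing from the uniform stream comes arbitrarily close to reversal, or attains arbitrarily large speeds. It can be verified for slender data of large amplitude.

\begin{corollary}\label{cor.slender}
Let $M\ge1$ and $0\le\theta<1$. There is $\eps=\eps(M,\theta)>0$ such that \eqref{U} holds, for a suitable $\delta$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\sigma=0$, \ $|\ff|\le M$, \ $\|\ff\|_{L^1}\le\eps$, \ and \ $2\int\sup_y\max\{-f_1,0\}\ud x\le\theta$;
\item[(ii)] $\ff=0$, \ $\sigma\le M$, \ $\|\sigma\|_{L^1}\le\eps$, \ and \ $\int\sup_y\sigma\ud x\le\theta$.
\end{enumerate}
\end{corollary}

For instance, (i) applies to $\ff(x,y)=\ff^0(x,y/d)$ with $d$ small, for every $\ff^0$ with $f^0_1\ge0$. We do not treat rigid obstacles or forces which reverse the flow, and we do not prove uniqueness for \eqref{NS}.

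\subsection{Inviscid Limit and the Prandtl Wake}

Let $\psi$ be the stream function of an Euler flow, normalized by $\psi(0,0)=0$. For $x\ge1$ the Bernoulli function is constant on streamlines, so that
\begin{equation}\label{U0}
p+\tfrac12|\uu|^2=\tfrac12U_0(\psi)^2,\qquad U_0\ge\mu(\uu),\qquad U_0-1\in C_c^\infty(\R).
\end{equation}
Far downstream, the Euler flow has speed $U_0(\psi)$. Unless $U_0\equiv1$, it violates \eqref{infty}, and the convergence in Theorem \ref{thm.large} cannot be uniform. Viscosity removes the defect on the scale $X=\nu x$. On this scale one expects the Prandtl equation without pressure gradient, which in von Mises variables is
\begin{equation}\label{Pr}
\p_XU=\p_\psi(U\p_\psi U),\qquad U|_{X=0}=U_0 .
\end{equation}

\begin{theorem}[Euler Flow and Prandtl Wake]\label{thm.wake}
Let $\uu^{\nu_n}$, $\nu_n\to0$, be solutions given by Theorem \ref{thm.small} or Theorem \ref{thm.large} which converge locally uniformly to $\uu^E$. Let $\psi_n$ be their stream functions, with $\psi_n(0,0)=0$. Then $\uu^E$ is an Euler flow of amplitude $1$, and with $U$ defined by \eqref{U0}--\eqref{Pr},
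\begin{align}
&\lim_{n\to\infty}\ \sup_{x\le\rho}\ |\uu^{\nu_n}-\uu^E|=0\qquad\text{for every }\rho,\label{near}\\
&\lim_{\rho\to\infty}\ \limsup_{n\to\infty}\ \sup_{x\ge\rho}\ \big|\uu^{\nu_n}-U(\nu_nx,\psi_n)\,e_1\big|=0,\label{far}\\
&\liminf_{n\to\infty}\ \nu_n\int_{\R^2}|\nabla\uu^{\nu_n}|^2\ge\frac12\int_\R(U_0-1)^2\ud\psi .\label{diss}
\end{align}
In the setting of Theorem \ref{thm.small}, the whole family $\uu^\nu$ converges as $\nu\to0$.
\end{theorem}

The right side of \eqref{diss} is positive, for example, when $\ff=0$ and $\sigma\not\equiv0$, or when $\sigma=0$, $f_2=0$ and $f_1\not\equiv0$ has one sign. The wake need not be weak. If the data are symmetric about the $x$-axis, our construction can be run in the class of symmetric fields. In case (i) of Corollary \ref{cor.slender} this gives $U_0(0)^2=1+2\int f_1(x,0)\ud x$, which may be any positive number.

Steady Prandtl layers along a wall have been justified in \cite{GI2,GZ,IM}, with data prescribed on an inflow boundary. In Theorem \ref{thm.wake} there is neither a wall nor an inflow boundary, and the datum $U_0$ is produced by the flow itself.

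\subsection{Notations}

We write $Q_R=(-R,R)^2$, $Q_\infty=\R^2$, $\langle z\rangle=1+|z|$ and $\nabla^\perp=(-\p_y,\p_x)$. To a flow with $u>0$ we associate
\[
\uu=(\psi_y,-\psi_x),\qquad\omega=v_x-u_y=-\Delta\psi,\qquad q=\frac vu,\qquad H=p+\frac12|\uu|^2,\qquad\LL=\uu\cdot\nabla-\nu\Delta .
\]
The total force is $F=s(\ff-\sigma\uu)$, with $s=1$ in \eqref{NS}. We use the weak and strong maximum principles and the interior $W^{2,k}$ estimates for strong solutions of equations with bounded drift \cite[Theorems 9.1, 9.6, 9.11]{GT}.

\subsection{Main Ideas}

Guo and Iyer \cite{GI} obtained higher regularity for the Prandtl equation by writing the Rayleigh operator as $uv_{yy}-vu_{yy}=\p_y(u^2q_y)$ and estimating $q$. Gao and Zhang \cite{GZ} used a similar quotient for the linearized Navier--Stokes equations. We apply the factorization to the nonlinear system, where it takes the form $\uu\cdot\nabla\uu=u^2\nabla^\perp q$. The momentum equation becomes
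\begin{equation}\label{key}
\nabla p+u^2\nabla^\perp q=F+\nu\nabla^\perp\omega .
\end{equation}
For unforced Euler flows, this is equivalent to the equation for the angle of the velocity used by Hamel and Nadirashvili \cite{HN}.

We read \eqref{key} as a first order elliptic system for $(p,q)$. The wake enters its left side only through the coefficient $u^2$, of which no regularity is required. Testing with $\nabla^\perp q$ gives
\[
\|\nabla p\|_{L^2}+\|\nabla q\|_{L^2}\lesssim\|F\|_{L^2}+\nu\|\nabla\omega\|_{L^2}\lesssim1,
\]
although $\|\nabla\uu\|_{L^2}\sim\nu^{-1/2}$. This bound would still leave Leray's difficulty. However, by an argument of Meyers \cite{M}, it extends to exponents slightly below and above $2$ (Lemma \ref{lem.quot}), and the viscous term is small in those norms too (Lemma \ref{lem.visc}). Hence $p$ and $q$ are small at infinity, uniformly in the size of the domain.

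The speed is then recovered from $H$. Its maximum principle is classical \cite{GW}, and Amick \cite{Amick} combined $H$ with $\omega$ to obtain two-sided information. We show that, away from stagnation, $H-\kappa\nu^2\omega^2$ obeys a \emph{minimum} principle (Lemma \ref{lem.two}). As a result, viscosity cannot create a reversal downstream which the Euler flow does not have (Proposition \ref{prop.Euler}). Existence follows by continuation in $s$. No asymptotic expansion is needed.

\section{Existence for the Steady Navier--Stokes Equations}

This section contains the proofs of Theorems \ref{thm.small} and \ref{thm.large}.

\subsection{The Quotient System}

Let $\uu$ solve the equations \eqref{NS} with force $F$, and let $u>0$. Since $u_x=-v_y$,
\[
\uu\cdot\nabla\uu=(vu_y-uv_y,\ uv_x-vu_x)=u^2\nabla^\perp q .
\]
As $\Delta\uu=\nabla^\perp\omega$, this proves \eqref{key}. We also have $\uu\cdot\nabla\uu=\frac12\nabla|\uu|^2+\omega\nabla\psi$, which gives
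\begin{gather}
\nabla H=-\omega\nabla\psi+\nu\nabla^\perp\omega+F,\label{gradH}\\
\LL\omega=\curl F,\qquad\LL H=-\nu\omega^2+F\cdot\uu-\nu\dv F .\label{LH}
\end{gather}
The velocity is determined by $H,p,q$ through
\begin{equation}\label{recover}
\uu=\Big(\frac{2(H-p)}{1+q^2}\Big)^{1/2}(1,q).
\end{equation}

\begin{lemma}[Quotient Estimate]\label{lem.quot}
Let $0<\delta<1$. There are exponents $\frac85\le r_-<2<r_+\le3$ and a constant $C$, depending only on $\delta$, with the following property. Put
\[
\ell=\frac{2r_-}{2-r_-},\qquad\gamma=\frac2\ell,\qquad\alpha=1-\frac2{r_+},\qquad\|G\|_*=\|G\|_{L^{r_-}}+\|G\|_{L^{r_+}} .
\]
Let $4\le R\le\infty$, let $a$ be measurable with $\delta^2\le a\le\delta^{-2}$, and let $\|G\|_*<\infty$. Then
\begin{equation}\label{CR}
\nabla p+a\nabla^\perp q=G\qquad\text{in }Q_R
\end{equation}
has a unique solution in the following class: $p\in H^1$, $\int p=0$ and $q\in H^1_0$ if $R<\infty$; $p,q\in H^1_{loc}$ are continuous and vanish at infinity if $R=\infty$. It satisfies
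\begin{equation}\label{quot1}
\|(p,q)\|_{L^\ell}+\|(p,q)\|_{C^\alpha}\le C\|G\|_* .
\end{equation}
If $G$ is supported in $Q_1$, then also
\begin{equation}\label{quot2}
|p|+|q|\le C\|G\|_*\langle z\rangle^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the Helmholtz projection of $Q_R$. For $R<\infty$, it is the orthogonal projection onto $\nabla^\perp H^1_0$, and its kernel consists of gradients. By reflection it reduces to the Helmholtz projection of a torus. Hence, for all $R\le\infty$, it is bounded on $L^r$, $1<r<\infty$, with a bound independent of $R$. Its norm on $L^2$ is $1$. By interpolation, we can choose $r_\pm$ so close to $2$ that
\[
(1-\delta^4)\|\Pi\|_{L^{r_\pm}\to L^{r_\pm}}\le1-\tfrac12\delta^4 .
\]
For $V=\nabla^\perp q$, equation \eqref{CR} becomes
\[
V=\Pi\big((1-\delta^2a)V\big)+\delta^2\,\Pi G,\qquad 0\le1-\delta^2a\le1-\delta^4 .
\]
A Neumann series gives a solution with $\|\nabla q\|_*+\|\nabla p\|_*\le C\|G\|_*$. The Sobolev--Poincar\'e inequality from $\dot W^{1,r_-}$ to $L^\ell$ is scale invariant, and gives the first bound in \eqref{quot1}. Morrey's inequality on unit squares gives the second. If $G=0$, then $\dv(a\nabla q)=0$, so uniqueness follows from the energy identity for $R<\infty$ and from the maximum principle for $R=\infty$.

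Now let $G$ be supported in $Q_1$. Outside $Q_1$ we have $\dv(a\nabla q)=0$ and $\dv(a^{-1}\nabla p)=0$. On $\p Q_R$, $q$ satisfies the Dirichlet condition, and $p$ satisfies the conormal condition because $a^{-1}\nabla p=-\nabla^\perp q$. Extend $q$ oddly, and $p,a$ evenly, across the sides. For $z\in Q_R$ with $|z|\ge4$, the ball $B(z,|z|/2)$ meets no reflected copy of $Q_1$. The local boundedness theorem \cite[Theorem 8.17]{GT} in this ball gives
\[
|p(z)|+|q(z)|\le C|z|^{-2/\ell}\|(p,q)\|_{L^\ell}.
\]
Together with \eqref{quot1}, this is \eqref{quot2}.
\end{proof}

\subsection{Construction of Approximate Solutions}

For $4\le R<\infty$ and $0\le s\le1$, we consider in $Q_R$ the problem
\begin{equation}\label{box}
\begin{aligned}
&\LL\omega+s\sigma\omega=g:=s(\curl\ff-\nabla^\perp\sigma\cdot\uu),&&\omega=0\ \text{ on }\p Q_R,\\
&-\Delta\psi=\omega,&&\psi=\pm R\ \text{ on }y=\pm R,\qquad\psi_x=0\ \text{ on }x=\pm R .
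\end{aligned}
\end{equation}
The first equation is $\LL\omega=\curl F$. Hence there is a pressure, which we normalize by $\int_{Q_R}p=0$, such that the momentum equation holds with force $F$. By reflection, $\omega\in W^{2,k}(Q_R)$ and $\psi\in W^{3,k}(Q_R)$ for all $k<\infty$. Here $\psi-y$ is extended oddly across the horizontal sides and evenly across the vertical ones. By \eqref{gradH}, $H\in W^{2,k}(Q_R)$ as well. The boundary conditions are chosen so that
\begin{equation}\label{bc}
q=0,\qquad\p_nH=0,\qquad\p_n(\omega^2)=0\qquad\text{on }\p Q_R .
\end{equation}
The second identity follows from \eqref{gradH}, since $\omega$ and its tangential derivative vanish. Moreover, $u$ has mean $1$ on each vertical segment of $Q_R$, and $\|\nabla\uu\|_{L^2}=\|\omega\|_{L^2}$ by reflection.

\begin{lemma}[Continuation]\label{lem.cont}
Let $\nu>0$, $4\le R<\infty$ and $0<\delta<1$. There is a compact connected set $\mathcal K(\nu,R)\subset[0,1]\times C(\overline{Q}_R;\R^2)$ of solutions $(s,\uu)$ of \eqref{box} with $\mu(\uu)\ge\delta$, which contains $(0,e_1)$ and a point with $s=1$ or $\mu(\uu)=\delta$.
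\end{lemma}

\begin{proof}
Given $s$ and a continuous field $\uu$, solve the first line of \eqref{box} for $\omega$. This linear problem is uniquely solvable in $W^{2,k}$, by the maximum principle and the Fredholm alternative. Then solve the second line for $\psi$, and set $T(s,\uu)=(\psi_y,-\psi_x)$. The map $T$ is continuous and compact, and $T(0,\cdot)\equiv e_1$.

The set $\mathcal O=\{\mu>\delta\}$ is open and bounded, and contains $e_1$. By the Leray--Schauder continuation theorem \cite{LS}, the component of $(0,e_1)$ in the set of fixed points in $[0,1]\times\overline{\mathcal O}$ meets $\{s=1\}$ or $[0,1]\times\p\mathcal O$. We take $\mathcal K(\nu,R)$ to be this component.
\end{proof}

\subsection{Uniform Estimates in $\nu$ and $R$}

Throughout this subsection, $\uu$ solves \eqref{box} and
\begin{equation}\label{standing}
\mu(\uu)\ge\delta,\qquad0<\nu\le1,\qquad A\le A_0,\qquad\nu A\le c_0 .
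\end{equation}
The number $c_0=c_0(\delta)$ is fixed in Lemma \ref{lem.two}. Constants depend only on $\delta$ and $A_0$. Put $E(x)=\min\{1,e^{\delta(x+1)/\nu}\}$.

\begin{lemma}[Vorticity Estimates]\label{lem.vort}
We have $\|\uu\|_{C^{1/2}}\le C$ and
\begin{gather}
|\omega|+\nu|\nabla\omega|+|\nabla H|\le CA\,E(x),\label{vort1}\\
\nu\int|\nabla\omega|^2\le CA^2,\qquad\nu\int_{\{\omega\ne0\}}|\omega|^{-1/2}|\nabla\omega|^2\le CA^{3/2}.\label{vort2}
\end{gather}
The constant in the bound for $\omega$ depends only on $\delta$.
\end{lemma}

\begin{proof}
Define $b(x)$ by $b(-\infty)=0$ and
\[
b'(x)=\frac1\nu\int_x^\infty e^{-\delta(t-x)/\nu}\,\mathbf 1_{\{|t|<1\}}\ud t\ \ge0 .
\]
Then $\delta b'-\nu b''=\mathbf 1_{\{|x|<1\}}$ and $0\le b\le2\delta^{-1}E$. Since $u\ge\delta$ and $\sigma\ge0$, we have $(\LL+s\sigma)b\ge\mathbf 1_{\{|x|<1\}}$. Also $|g|\le C(\delta)A\,\mathbf 1_{Q_1}$. By comparison, $|\omega|\le C(\delta)AE$.

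Extend $\omega$ oddly and rescale a ball of radius $\nu$ to unit size. The rescaled equation has viscosity $1$, bounded drift, and right side $\nu\curl F$. The interior $W^{2,k}$ estimate gives $\nu|\nabla\omega|\le CAE$. The bound for $\nabla H$ follows from \eqref{gradH}. The H\"older bound for $\uu$ follows from the interior $W^{2,4}$ estimate for the extension of $\psi-y$, whose gradient and Laplacian are bounded.

For \eqref{vort2}, multiply the first equation of \eqref{box} by $\omega$, and then by $(\omega^2+\eta)^{-1/4}\omega$ with $\eta>0$. The drift terms integrate to zero, and the terms with $\sigma\omega$ are nonnegative. The derivative of the second multiplier with respect to $\omega$ is at least $\frac12(\omega^2+\eta)^{-1/4}$. The right sides are bounded by $\int|g||\omega|$ and $\int|g||\omega|^{1/2}$. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{lemma}[Two-Sided Bernoulli Principle]\label{lem.two}
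Let $\kappa=4\delta^{-2}$ and $\tilde H=H-\kappa\nu^2\omega^2$. If $c_0$ is small enough, then outside the support of $F$,
\begin{equation}\label{two1}
\LL H\le0,\qquad\LL\tilde H+2\delta^{-2}\nu|\nabla\tilde H|^2\ge0 .
\end{equation}
Consequently, for $1\le\rho<R$,
\begin{equation}\label{two2}
\min_{\p Q_\rho}\tilde H\le H\le\max_{\p Q_\rho}H\qquad\text{in }Q_R\setminus Q_\rho .
\end{equation}
\end{lemma}

\begin{proof}
Choose $c_0$ so that $2\kappa\nu\|\omega\|_{L^\infty}\le1$. Where $F=0$, \eqref{LH} gives $\LL H=-\nu\omega^2$ and $\LL(\omega^2)=-2\nu|\nabla\omega|^2$. Thus
\[
\LL\tilde H=-\nu\omega^2+2\kappa\nu^3|\nabla\omega|^2 .
\]
By \eqref{gradH},
\[
\omega\nabla\psi=-\nabla\tilde H+\nu\nabla^\perp\omega-2\kappa\nu^2\omega\nabla\omega .
\]
Since $|\nabla\psi|\ge\delta$, we get $\delta|\omega|\le|\nabla\tilde H|+2\nu|\nabla\omega|$, and so
\[
\omega^2\le2\delta^{-2}|\nabla\tilde H|^2+2\kappa\nu^2|\nabla\omega|^2 .
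\]
This proves \eqref{two1}. The second inequality there is linear in $\tilde H$, with the bounded drift $\uu+2\delta^{-2}\nu\nabla\tilde H$. By \eqref{bc}, the even extensions of $H$ and $\tilde H$ belong to $W^{2,k}_{loc}$ and satisfy inequalities of the same type. The strong maximum principle shows that, on $\overline Q_R\setminus Q_\rho$, the maximum of $H$ and the minimum of $\tilde H$ are attained on $\p Q_\rho$. Since $\tilde H\le H$, we obtain \eqref{two2}.
\end{proof}

Let $H_0=H(-R,0)$. Integrating \eqref{vort1} along the line $y=0$ gives $|H-H_0|\le CA$ on $\overline Q_1$. By \eqref{two2},
\begin{equation}\label{oscH}
|H-H_0|\le CA\qquad\text{in }Q_R .
\end{equation}
Integrating \eqref{vort1} along the side $x=-R$, and then horizontally, gives
\begin{equation}\label{upH}
|H-H_0|\le CA\big(Re^{-\delta(R-1)}+\nu E(x)\big)\qquad\text{for }x\le-1 .
\end{equation}

\begin{lemma}[The Viscous Term]\label{lem.visc}
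We have $\nu\int\omega^2\le CA^2$, and $\|\nu\nabla\omega\|_{L^r}\le CA\nu^{1/5}$ for $\frac85\le r\le3$.
\end{lemma}

\begin{proof}
Let $k=6\delta^{-2}$ and $\beta(t)=\cosh(kt)-1$. We evaluate $\beta$ and its derivatives at $t=H-H_0$. By \eqref{oscH}, $|\beta'|\le CA$ and $\beta''\le C$. From \eqref{gradH},
\[
|\nabla H|^2\ge\tfrac13\delta^2\omega^2-\nu^2|\nabla\omega|^2-|F|^2,
\]
and $\frac13\delta^2\beta''=2k\cosh(kt)\ge|\beta'|+k$. Therefore \eqref{LH} gives
\[
\LL\beta=\beta'\LL H-\nu\beta''|\nabla H|^2\le-k\nu\omega^2+C\nu^3|\nabla\omega|^2+CA^2\mathbf 1_{Q_1}.
\]
On the other hand, by \eqref{bc} and \eqref{upH},
\[
\int_{Q_R}\LL\beta=\int_{x=R}u\beta\ud y-\int_{x=-R}u\beta\ud y\ge-CA^2R^3e^{-2\delta(R-1)}\ge-CA^2 .
\]
With \eqref{vort2}, this proves the first bound. By H\"older's inequality and \eqref{vort2},
\[
\int|\nabla\omega|^{8/5}\le\Big(\int_{\{\omega\neq0\}}|\omega|^{-1/2}|\nabla\omega|^2\Big)^{4/5}\Big(\int\omega^2\Big)^{1/5}\le\frac{CA^{8/5}}\nu .
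\]
Since $\nu|\nabla\omega|\le CA$, it follows that $\int|\nu\nabla\omega|^r\le CA^r\nu^{3/5}$ for $\frac85\le r\le3$.
\end{proof}

\begin{proposition}\label{prop.main}
Under the assumptions \eqref{standing},
\begin{align}
&\|(p,q)\|_{L^\ell}+\|(p,q)\|_{C^\alpha}\le CA,\label{m1}\\
&|p|+|q|\le CA\big(\langle z\rangle^{-\gamma}+\nu^{1/5}\big),\label{m2}\\
&|H-\tfrac12|\le CA\big(R^{-\gamma}+\nu E(x)\big)\qquad\text{for }x\le-1,\label{m3}\\
&|\uu-e_1|\le CA.\label{m4}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{key} and \eqref{bc}, $(p,q)$ is the solution of \eqref{CR} with $a=u^2$ and $G=F+\nu\nabla^\perp\omega$. Split it into the two parts generated by the two summands of $G$. Apply \eqref{quot1} and \eqref{quot2} to the first part, and \eqref{quot1} with Lemma \ref{lem.visc} to the second. This gives \eqref{m1} and \eqref{m2}.

We next identify $H_0$. Let $\mathrm{av}$ denote the mean over $(-R,-R/2)\times(-R,R)$, so that $\mathrm{av}\,u=1$. We have
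\begin{equation}\label{usq}
u^2-2H_0=2(H-H_0)-2p-u^2q^2 .
\end{equation}
By \eqref{upH} and the $L^\ell$ bound in \eqref{m1}, $\mathrm{av}|u^2-2H_0|\le CAR^{-\gamma}$. Now $|u(z)-u(z')|\le(2\delta)^{-1}|u(z)^2-u(z')^2|$. Averaging in $z$ and $z'$ gives $\mathrm{av}|u-1|\le CAR^{-\gamma}$. Hence $|2H_0-1|\le CAR^{-\gamma}$, and \eqref{m3} follows from \eqref{upH}. Finally, \eqref{m4} follows from \eqref{usq}, \eqref{oscH} and \eqref{m1}.
\end{proof}

\subsection{Passage to the Limit}

We first let $R\to\infty$ at fixed viscosity. This is where \eqref{infty} is verified.

\begin{lemma}\label{lem.plane}
Fix $\nu$. Let $\uu_j$ solve \eqref{box} with $s=1$ and $R_j\to\infty$, and assume \eqref{standing}. Then a subsequence converges in $C^\infty_{loc}$, together with the pressures, to a solution of \eqref{NS}--\eqref{infty}. The limit satisfies $\mu(\uu)\ge\delta$ and $\nu\|\nabla\uu\|_{L^2}^2\le CA^2$. It also satisfies Lemmas \ref{lem.vort}--\ref{lem.visc} and Proposition \ref{prop.main} with $R=\infty$, and $p,q,\omega$ and $H-\frac12$ tend to $0$ at infinity.
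\end{lemma}

\begin{proof}
Convergence follows from the bounds above and interior elliptic estimates. All the inequalities pass to the limit. By \eqref{m1}, $p$ and $q$ are uniformly continuous and lie in $L^\ell$, so they tend to $0$. Likewise $\omega\to0$, since it is Lipschitz and lies in $L^2$.

By \eqref{gradH}, $\nabla H\in L^2(\R^2)$. Hence there are $\rho_i\to\infty$ with $\rho_i\int_{\p Q_{\rho_i}}|\nabla H|^2\to0$, and the oscillation of $H$ on $\p Q_{\rho_i}$ tends to $0$. By \eqref{m3}, $H(-\rho_i,0)\to\frac12$. Now \eqref{two2} shows that $H\to\frac12$ at infinity. Then \eqref{recover} gives \eqref{infty}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.small}]
Take $\delta=\frac12$, $A_0=1$ and $\eps_0\le\min\{1,c_0\}$. For $\eps_0$ small, \eqref{m4} gives $|\uu-e_1|\le\frac14$ on $\mathcal K(\nu,R)$. Thus $\mu>\frac12$ on this set, and by Lemma \ref{lem.cont} it contains a point with $s=1$. Lemma \ref{lem.plane} completes the proof.
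\end{proof}

For large data, \eqref{m4} does not improve the assumption $\mu\ge\delta$. The improvement comes from the next statement. We will use the coordinates $(x,\psi)$. They are global when $\mu(\uu)>0$, and in them $\uu\cdot\nabla=u\,\p_x$.

\begin{proposition}[No Viscous Reversal]\label{prop.Euler}
Fix $\ff,\sigma,\delta$. Let $(s_n,\uu_n)$ solve \eqref{box} with $\nu_n\to0$, $R_n\to\infty$ and $\mu(\uu_n)\ge\delta$. Suppose that $s_n\to s$ and $\uu_n\to\uu$ locally uniformly. Then $\uu$ is an Euler flow of amplitude $s$, and $\mu(\uu_n)\to\mu(\uu)$.
\end{proposition}

\begin{proof}
The assumptions \eqref{standing} hold for large $n$. By \eqref{m1}, along a subsequence $p_n\to p$ locally uniformly, and \eqref{Euler} holds in the sense of distributions. By \eqref{m2} and \eqref{m3},
\[
|p|+|q|\le C\langle z\rangle^{-\gamma},\qquad H=\tfrac12\ \text{ for }x\le-1 .
\]
The first bound determines $p$, so the whole sequence $p_n$ converges.

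By Lemma \ref{lem.vort}, $\uu\in C^{1/2}$, and $\omega$ is bounded and vanishes for $x<-1$. In the coordinates $(x,\psi)$, which are of class $C^{1,1/2}$, the vorticity equation is the linear ODE $u\,\p_x\omega+s\sigma\omega=g$. So if $\uu\in C^{j,1/2}_{loc}$, then $\omega\in C^{j,1/2}_{loc}$, and $\uu\in C^{j+1,1/2}_{loc}$ by Schauder theory. Hence $\uu$ is smooth, and it is an Euler flow.

Let $m=\mu(\uu)$. Locally uniform convergence gives $\limsup\mu(\uu_n)\le m$. For the converse, fix a large $\rho$. On $\p Q_\rho$ we have
\[
m^2-C\rho^{-\gamma}\le2H\le m^{-2}+C\rho^{-\gamma}.
\]
Since $H_n\to H$ on $\p Q_\rho$ and $\nu_n\omega_n\to0$ uniformly, \eqref{two2} shows that $H_n$ obeys the same bounds on all of $Q_{R_n}\setminus Q_\rho$, up to $o(1)$. In that region, $|p_n|+|q_n|\le C\rho^{-\gamma}+o(1)$ by \eqref{m2}. So \eqref{recover} gives
\[
u_n\ge m-C\rho^{-\gamma}-o(1),\qquad|\uu_n|\le m^{-1}+C\rho^{-\gamma}+o(1)\qquad\text{in }Q_{R_n}\setminus Q_\rho .
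\]
In $Q_\rho$ these inequalities hold by uniform convergence. Let $n\to\infty$ and then $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.large}]
Let $\nu_n\to0$ and $R_n\to\infty$ be arbitrary. Extend each field on $\overline Q_{R_n}$ to $\R^2$ by composing it with the nearest point projection. By the H\"older bound of Lemma \ref{lem.vort}, the sets $\mathcal K(\nu_n,R_n)$ then lie in a fixed compact subset of the metric space $[0,1]\times C_{loc}(\R^2;\R^2)$. A subsequence of these continua converges in the Hausdorff distance to a continuum containing $(0,e_1)$. By Proposition \ref{prop.Euler}, the limit consists of Euler flows with $\mu\ge\delta$. It is therefore contained in $\mathcal C_\delta$. Using the same proposition and \eqref{U}, we conclude:
\begin{equation}\label{claim}
\begin{gathered}
\text{every sequence }(s_n,\uu_n)\in\mathcal K(\nu_n,R_n)\text{ has a subsequence which}\\
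\text{converges to a point of }\mathcal C_\delta,\text{ and along which }\lim\mu(\uu_n)>\delta .
\end{gathered}
\end{equation}
Hence there are $\nu_0,R_0$ such that $\mu>\delta$ on $\mathcal K(\nu,R)$ whenever $\nu\le\nu_0$ and $R\ge R_0$. We decrease $\nu_0$ so that \eqref{standing} holds. By Lemma \ref{lem.cont}, $\mathcal K(\nu,R)$ contains a point with $s=1$. Lemma \ref{lem.plane} gives $\uu^\nu$ and its bounds.

Finally, let $\nu_n\to0$. By construction, there are $R_n\ge n$ and $(1,\uu_n)\in\mathcal K(\nu_n,R_n)$ with $|\uu_n-\uu^{\nu_n}|\le1/n$ on $Q_n$. The last assertion of the theorem follows from \eqref{claim}.
\end{proof}

\section{Description of the Inviscid Limit}

\subsection{The Euler Flow}

Consider any Euler flow with $\mu(\uu)\ge\delta$. By \eqref{key} with $\nu=0$ and Lemma \ref{lem.quot} with $R=\infty$,
\begin{equation}\label{E1}
\|(p,q)\|_{L^\ell}\le C\|F\|_*,\qquad|p|+|q|\le C\|F\|_*\langle z\rangle^{-\gamma},
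\end{equation}
where $C=C(\delta)$. In the coordinates $(x,\psi)$, \eqref{gradH} gives
\begin{equation}\label{E2}
\p_xH=F\cdot(1,q),\qquad H=\tfrac12\ \text{ for }x\le-1 .
\end{equation}
This justifies \eqref{U0}. The lower bound there is obtained by letting $x\to\infty$ along a streamline.

\begin{proof}[Proof of Corollary \ref{cor.slender}]
Put $\delta=\frac12\min\{1-\theta,(1+4M)^{-1/2}\}$, and let $\uu$ be an Euler flow of amplitude $s$ with $\mu(\uu)\ge\delta$. In this proof, $o(1)$ refers to $\eps\to0$ with $M,\theta$ fixed. Interpolation between $L^1$ and $L^\infty$ gives $\|F\|_*=o(1)$. So $p,q=o(1)$ uniformly by \eqref{E1}, and both $u$ and $|\uu|$ equal $\sqrt{2H}+o(1)$.

In case (i), integrating \eqref{E2} gives $1-\theta-o(1)\le2H\le1+4M+o(1)$. In case (ii), \eqref{E2} reads $\p_xH=-s\sigma u(1+q^2)$. Hence $\p_x\sqrt{2H}=-s\sigma(1+o(1))$, and $1-\theta-o(1)\le\sqrt{2H}\le1$. In both cases $\mu(\uu)\ge2\delta-o(1)>\delta$.
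\end{proof}

\begin{lemma}\label{lem.uniq}
If $A$ is less than a universal constant, there is at most one Euler flow of amplitude $1$ with $\mu(\uu)\ge\frac12$.
\end{lemma}

\begin{proof}
We work in the coordinates $(x,\psi)$ and write $y=Y(x,\psi)$. Then $Y_x=v/u$, $Y_\psi=1/u$ and $Y(0,0)=0$. By \eqref{E1} and \eqref{E2}, $|H-\frac12|\le CA$ and $|p|+|v|\le CA\langle x\rangle^{-\gamma}$. With $u=(2H-2p-v^2)^{1/2}$, define functions of $(H,p,v)$ by
\[
n_1=u^{-1}-(2H)^{-1/2}-p,\qquad n_2=vu^{-1}-v .
\]
In this range their derivatives in $p$ and $v$ are $O(A)$, and their derivatives in $H$ are $O(|p|+|v|)$. The identity $\p_xY_\psi=\p_\psi Y_x$ and the second momentum equation become
\begin{equation}\label{E3}
p_x-v_\psi=(2H)^{-3/2}H_x-\p_xn_1+\p_\psi n_2,\qquad v_x+p_\psi=F_2/u .
\end{equation}

Let $[\,\cdot\,]$ denote the difference between two flows at the same point $(x,\psi)$, and set
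\[
N=\|[p]\|_{L^\ell}+\|[v]\|_{L^\ell}+\big\|\sup_x|[H]|\big\|_{L^\ell_\psi}<\infty .
\]
For both flows, $F$ and $H_x$ are supported in $Z=[-1,1]\times[-4,4]$. We have $\|[\uu]\|_{L^\ell(Z)}\le CN$. Since $\ell>2$ and $[Y](0,0)=0$, Morrey's inequality gives $\|[Y]\|_{L^\infty(Z)}\le CN$. Hence $[F]$, $[H_x]$, $[F_2/u]$ and $[(2H)^{-3/2}H_x]$ are bounded in $L^\ell$ by $CAN$. In particular, so is the last term of $N$. Also
\[
|[n_1]|+|[n_2]|\le CA\big(|[p]|+|[v]|+\langle x\rangle^{-\gamma}|[H]|\big).
\]
As $\gamma\ell=2$, this is bounded in $L^\ell$ by $CAN$.

The difference of the systems \eqref{E3} is an inhomogeneous Cauchy--Riemann system for $[p]+i[v]\in L^\ell$. The Cauchy transform maps $L^\ell(Z)$ to $L^\ell(\R^2)$ because $\ell>2$, and its derivatives are bounded on $L^\ell(\R^2)$. Therefore $\|[p]\|_{L^\ell}+\|[v]\|_{L^\ell}\le CAN$. Altogether $N\le CAN$, so $N=0$ for small $A$. Then $[\uu]=0$ and $[Y]=0$.
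\end{proof}

We decrease $\eps_0$ in Theorem \ref{thm.small} so that this lemma applies.

\subsection{The Prandtl Wake}

Let $\uu^{\nu_n}$ be as in Theorem \ref{thm.wake}. These solutions come from Lemma \ref{lem.plane}, with a fixed $\delta$. We usually drop the index $n$, and $o(1)$ refers to $n\to\infty$.

\begin{lemma}\label{lem.grad}
We have $\nu\|\nabla\omega\|_{L^\infty(\R^2)}=o(1)$.
\end{lemma}

\begin{proof}
Take any points $z_n$ and set $w_n(\zeta)=\omega(z_n+\nu_n\zeta)$. These functions are uniformly bounded, and
\[
\uu(z_n+\nu_n\zeta)\cdot\nabla w_n-\Delta w_n=O(\nu_n).
\]
The velocities are bounded in $C^{1/2}$. So, along a subsequence, the drift converges locally uniformly to a constant vector $\mathbf b$, and $w_n\to w$ in $C^1_{loc}$ with $\mathbf b\cdot\nabla w=\Delta w$. The Fourier transform of $w$ is supported where $i\mathbf b\cdot\xi+|\xi|^2=0$, that is, at the origin. As $w$ is bounded, it is constant. Hence $\nu_n\nabla\omega(z_n)=\nabla w_n(0)\to0$.
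\end{proof}

Since $U_0$ is bounded below by a positive constant, \eqref{Pr} is uniformly parabolic. We use the following standard facts \cite{LSU,Nash}. The problem has a unique bounded positive smooth solution, and $\min U_0\le U\le\max U_0$. On each strip $[0,T]\times\R$, all derivatives of $U$ are bounded and $U\to1$ as $|\psi|\to\infty$. The norm $\|U(X)-1\|_{L^\infty}$ is nonincreasing, and $U(X)-1\to0$ in $L^2\cap L^\infty$ as $X\to\infty$. The function $h=\frac12U^2$ satisfies
\begin{equation}\label{h}
h_X=Uh_{\psi\psi},\qquad\int_0^\infty\!\!\int_\R\frac{h_\psi^2}U\ud\psi\ud X=\frac12\int_\R(U_0-1)^2\ud\psi .
\end{equation}
The second identity is obtained by multiplying \eqref{Pr} by $U-1$.

\begin{proof}[Proof of Theorem \ref{thm.wake}]
\emph{Step 1: the Euler region.} Approximating $\uu^{\nu_n}$ by solutions of \eqref{box}, as in the proof of Theorem \ref{thm.large}, we see from Proposition \ref{prop.Euler} that $\uu^E$ is an Euler flow of amplitude $1$. By \eqref{m1} and \eqref{m2}, $p\to p^E$ and $q\to q^E$ uniformly on $\R^2$. Also $H\to H^E$ locally uniformly, and uniformly on $\{x\le-1\}$ by \eqref{m3}.

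Fix $\rho\ge1$. Streamlines have slope at most $\delta^{-2}$. So there is $y_0=y_0(\rho)$ such that a streamline through a point with $-1\le x\le\rho$ and $|y|\ge y_0$ does not meet $Q_1$. Along it, $\uu\cdot\nabla H=\nu\uu\cdot\nabla^\perp\omega=o(1)$ by \eqref{gradH} and Lemma \ref{lem.grad}. Hence $H=\frac12+o(1)$ at such points, while $H^E=\frac12$ there. Thus $H\to H^E$ uniformly on $\{x\le\rho\}$, and \eqref{near} follows from \eqref{recover}.

\emph{Step 2: the region $\rho\le x\le T/\nu$.} Fix $T>0$ and set $W=H-h(\nu x,\psi)$. In this step, constants may depend on $T$, but not on $\rho$ or $n$. We work in the strip $\rho\le x\le2T/\nu$, where $F=0$. Since $\uu\cdot\nabla\psi=0$ and $\Delta\psi=-\omega$,
\[
\LL\big(h(\nu x,\psi)\big)=\nu\big(uh_X-|\uu|^2h_{\psi\psi}+\omega h_\psi+O(\nu)\big).
\]
With \eqref{LH} and \eqref{h}, this gives
\[
\LL W=-\nu\Big(\omega(\omega+h_\psi)+(uU-|\uu|^2)h_{\psi\psi}+O(\nu)\Big).
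\]
By \eqref{gradH}, $\nabla W=-(\omega+h_\psi)\nabla\psi+\nu\nabla^\perp\omega-\nu h_Xe_1$. So Lemma \ref{lem.grad} yields
\[
|\omega+h_\psi|\le C|\nabla W|+o(1).
\]
From $u^2(1+q^2)-U^2=2(W-p)$ and \eqref{m2},
\begin{equation}\label{uU}
|\uu-Ue_1|\le C\big(|W|+\rho^{-\gamma}\big)+o(1).
\end{equation}
Hence, for $n$ large depending on $\rho$ and $T$,
\begin{equation}\label{LW}
|\LL W|\le C_1\nu\big(|\nabla W|+|W|+\rho^{-\gamma}\big).
\end{equation}

Put $\Lambda=8C_1/\delta$ and
\[
B(x)=\rho^{-\gamma}e^{\Lambda\nu x}+e^{x-2T/\nu}.
\]
If $\Lambda\nu\le1$ and $\nu\le\delta/2$, then
\[
|B'|\le B,\qquad\rho^{-\gamma}\le B,\qquad\LL B\ge\tfrac12\delta\Lambda\nu B=4C_1\nu B .
\]
On the line $x=\rho$, we have $W=o(1)$ uniformly, by Step 1 and \eqref{U0}. So $|W|\le B$ there for large $n$. On the line $x=2T/\nu$, we have $|W|\le C_2\le C_2B$ for some $C_2\ge1$. For each fixed $n$, $W\to0$ as $|y|\to\infty$ in the strip.

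Suppose that $t=\sup|W|/B>C_2$. Then the supremum is attained at an interior point. At this point, for one choice of sign, $\pm W=tB$, $\pm\nabla W=t\nabla B$ and $\pm\LL W\ge t\LL B$. By \eqref{LW},
\[
4C_1\nu tB\le|\LL W|\le3C_1\nu tB,
\]
which is impossible. Therefore $|W|\le C_2B$, and
\begin{equation}\label{mid}
\limsup_{n\to\infty}\ \sup_{\rho\le x\le T/\nu}|W|\le C_2e^{\Lambda T}\rho^{-\gamma}.
\end{equation}

\emph{Step 3: the region $x\ge T/\nu$.} The inequalities \eqref{two1} hold in this half-plane, and $H,\tilde H\to\frac12$ at infinity. By the maximum principle,
\[
\sup_{x\ge T/\nu}|H-\tfrac12|\le\sup_{x=T/\nu}|H-\tfrac12|+C\nu^2 .
\]
Combining this with \eqref{mid},
\[
\limsup_{n\to\infty}\ \sup_{x\ge\rho}|W|\le C_2e^{\Lambda T}\rho^{-\gamma}+C\|U(T)-1\|_{L^\infty},
\]
where the last constant does not depend on $T$. Let $\rho\to\infty$ and then $T\to\infty$. The estimate \eqref{uU} holds for all $x\ge\rho$, with a constant independent of $T$, and \eqref{far} follows.

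\emph{Step 4: the dissipation.} We use the variables $(X,\psi)$, in which $\nu\ud x\ud y=u^{-1}\ud X\ud\psi$. By Step 3, $H\to h$ and $u\to U$ uniformly on compact subsets of $(0,\infty)\times\R$. The second component of \eqref{gradH} and Lemma \ref{lem.grad} give $\omega=-\p_\psi H+o(1)$. Since $\omega$ is bounded, $\omega\rightharpoonup-h_\psi$ weakly in $L^2_{loc}$. For a divergence free field with gradient in $L^2(\R^2)$, we have $\int|\nabla\uu|^2=\int\omega^2$. Lower semicontinuity and \eqref{h} now give
\[
\liminf_{n\to\infty}\nu\int|\nabla\uu|^2\ge\int_0^\infty\!\!\int_\R\frac{h_\psi^2}U\ud\psi\ud X=\frac12\int_\R(U_0-1)^2\ud\psi ,
\]
which is \eqref{diss}.

In the setting of Theorem \ref{thm.small}, the family $\uu^\nu$ is bounded in $C^{1/2}$. By Step 1, each of its limit points as $\nu\to0$ is an Euler flow of amplitude $1$ with $\mu\ge\frac12$. By Lemma \ref{lem.uniq} there is only one such flow, so the whole family converges.
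\end{proof}

\end{document}
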